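\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Infinitely many Stein fillings by moving one arc]{Infinitely many Stein fillings of planar contact manifolds, by moving one arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baykur's theorem that infinitely many planar contact $3$--manifolds have infinitely many pairwise non-homeomorphic Stein fillings. We define the vanishing cycles as differences of vertical arcs on a cylinder with holes. The commutation relation on which the theorem rests then holds by construction, and the same definition gives the fundamental groups of the fillings.
\end{abstract}

\maketitle

\section{Introduction}

A closed contact $3$--manifold is \emph{planar} if it is supported by an open book whose page has genus zero. The following theorem answers Problem 4.105 of the K3 problem list.

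\begin{theorem}[Baykur \cite{B}]
There are infinitely many planar contact $3$--manifolds, each admitting infinitely many pairwise non-homeomorphic Stein fillings. One of them is supported by a planar open book whose page has six boundary components, and has Stein fillings $X_n$, $n\ge0$, with
\[
H_0(X_n;\Z)\cong H_1(X_n;\Z)\cong H_2(X_n;\Z)\cong\Z,
\qquad
\pi_1(X_n)\cong\Z/(2n+1)\rtimes_{-1}\Z .
\]
\end{theorem}

\subsection*{Previous proofs}
The main difficulty is to find a product $B$ of positive Dehn twists on a planar surface, and a twist $t_\alpha$ that commutes with $B$ but does not preserve the normal closure of the twist curves of $B$.

Baykur \cite{B} obtains the commutation from a generalized lantern relation and the uniqueness of multitwist decompositions. He proves the relation in two ways: from Hironaka's theorem on line arrangements, and by combining four lantern relations with the help of five auxiliary curves. Ozbagci \cite{O1} uses Baykur's relation to construct further fillings, including rational homology balls. In \cite{O2} he reconstructs the six-holed example from an open book of the unit cotangent bundle of the Klein bottle, and checks the commutation by following the closed curve $\alpha$ through the four twists. This is the most direct earlier proof that I know. In all these arguments the curves are given first, and the commutation is a special property of those curves that has to be verified.

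\subsection*{What is new}
We reverse the order. We first prescribe the successive positions of an arc, and then take as twist curves the differences of consecutive positions. This simplifies both halves of the proof.
\begin{enumerate}
\item No relation has to be derived, and no product of twists has to be computed. The curve $c=ba^{-1}$ will cross the arc $a$ once, so that $t_c(a)\simeq ca\simeq b$. Hence \emph{every} closed sequence of positions gives a positive product that commutes with a Dehn twist.
\item The arcs are also generators of the fundamental group, so the definition of each curve is already its relator. The four relations are $a_1=y$, $a_3=a_1y$, $a_3=xa_2$ and $a_2=x$.
\end{enumerate}
The rest of the strategy is Baykur's: conjugate one part of a factorization by $t_\alpha^n$, distinguish the fillings by quotients of the Klein bottle group, and add $1$--handles to vary the boundary. Our example is modelled on his. The proof is what is new; we do not claim that the contact manifolds are. No result of \cite{B,O1,O2} is used.

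\subsection*{Standard facts}
Maps are composed from right to left, and paths from left to right. The positive Dehn twist $t_c$ makes a path that meets $c$ turn right, go once around $c$, and continue. We use that $ft_cf^{-1}=t_{f(c)}$, and that homotopic essential simple arcs are isotopic \cite[Chapters 1 and 3]{FM}. From contact topology we need only the following.

\begin{itemize}
\item[(F1)] An open book $(\Sigma,\phi)$ supports a contact $3$--manifold which, up to contactomorphism, depends only on the conjugacy class of $\phi$ in $\mathrm{Mod}(\Sigma,\partial\Sigma)$ \cite{G}.
\item[(F2)] Suppose $\phi=t_{\gamma_k}\cdots t_{\gamma_1}$, with each $\gamma_i$ nonzero in $H_1(\Sigma)$. Then this contact manifold has a Stein filling obtained from $\Sigma\times D^2$ by attaching one $2$--handle along a copy of each $\gamma_i$ in a page. It is the Lefschetz fibration with these vanishing cycles \cite{LP,AO}; see also \cite[Appendix]{P}.
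\end{itemize}
In particular, the filling in (F2) is homotopy equivalent to $\Sigma$ with a disk attached along each $\gamma_i$.

\section{Proof of the theorem}

\subsection*{Step 1. Moving an arc}
Consider the cylinder $(\R/4\Z)\times[-1,1]$, with the first coordinate pointing east, the second pointing up, and the usual orientation. Call its two boundary circles the \emph{rims}. Remove four small open disks centred at the points $(i+\frac12,0)$. The result is a planar surface $\Sigma$ with six boundary components. For $i=0,1,2,3$, let $a_i=\{i\}\times[-1,1]$, oriented upward.

For $i\ne j$, let $b_{ij}$ be the following path. Start at the foot of $a_i$, go east along the bottom rim to $a_j$, go up $a_j$, and go east along the top rim to the head of $a_i$. Thus $b_{ij}$ is just $a_j$, with its endpoints slid along the rims to those of $a_i$. Put
\[
c_{ij}=b_{ij}\,a_i^{-1}.
\]
This is a simple closed curve, which we push into the interior of $\Sigma$. It goes once around the cylinder, so it is nonzero in $H_1(\Sigma)$.

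\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.35cm,y=1cm,>=stealth]
\foreach \s in {0,5}{
 \begin{scope}[shift={(\s,0)}]
  \draw (0,-1) rectangle (4,1);
  \foreach \k in {0,1,2,3}{
   \draw (\k,-1)--(\k,1);
   \node[below] at (\k,-1) {$a_{\k}$};
   \draw[fill=black!25] (\k+.5,0) circle (3pt);}
  \node[below] at (4,-1) {$a_0$};
 \end{scope}}
\draw[line width=2pt] (3,-1)--(0,-1)--(0,1)--(3,1) (4,-1)--(4,1);
\draw[->] (3,-1)--(3.6,-1); \node[below] at (3.5,-1) {$x$};
\draw[->] (4,1)--(3.4,1); \node[above] at (3.5,1) {$y$};
\draw[dashed,rounded corners] (.25,-.5) rectangle (3.75,.5);
\node at (2.5,.7) {$\alpha$};
\draw[red,very thick,->,rounded corners]
 (5,.8)--(5.8,.8)--(6.2,-.8)--(7.8,-.8)--(8.2,.8)--(9,.8);
\node[red] at (6.6,-.55) {$c_{13}$};
\end{tikzpicture}
\caption{Two copies of $\Sigma$, cut open along $a_0$. Left: the curve $\alpha$ of Step 2 and the tree $T$ (bold) of Step 3. Right: the curve $c_{13}$, whose twist carries $a_1$ to $a_3$.}
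\end{figure}

\begin{lemma}
The arc $t_{c_{ij}}(a_i)$ is isotopic to $a_j$, with endpoints allowed to slide along the rims.
\end{lemma}

\begin{proof}
The curve $c_{ij}$ arrives at $a_i$ from the west, runs down it, and leaves to the east. After a small perturbation it therefore crosses $a_i$ exactly once, from west to east. A path going up $a_i$ and turning right follows $c_{ij}$ in its given direction. So, up to homotopy relative to the endpoints,
\[
t_{c_{ij}}(a_i)\simeq c_{ij}\,a_i=b_{ij}\,a_i^{-1}a_i\simeq b_{ij}.\qedhere
\]
\end{proof}

\subsection*{Step 2. The fillings}
Move the arc along the closed walk $a_0\to a_1\to a_3\to a_2\to a_0$. That is, put
\[
B=t_{c_{20}}\,t_{c_{32}}\,t_{c_{13}}\,t_{c_{01}}.
\]
By the Lemma, $B(a_0)$ is isotopic to $a_0$. Let $\alpha$ be the boundary of the rectangle $[\frac14,\frac{15}4]\times[-\frac12,\frac12]$. This curve cuts off a regular neighbourhood of the union of $a_0$ and the rims, so its isotopy class is determined by that of $a_0$. Hence $B(\alpha)$ is isotopic to $\alpha$, and $B$ commutes with $t_\alpha$.

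For $n\ge0$, let $d_n=t_\alpha^{-n}(c_{10})$, which is again nonzero in homology, and let $\phi_n=t_{d_n}B$. Then
\begin{equation}\label{conj}
\phi_n=t_\alpha^{-n}\,\phi_0\,t_\alpha^{n}.
\end{equation}
By (F1), all the open books $(\Sigma,\phi_n)$ support the same planar contact manifold $(Y,\xi)$. By (F2), it has a Stein filling $X_n$ with vanishing cycles $c_{01},c_{13},c_{32},c_{20},d_n$.

\subsection*{Step 3. Their topology}
The surface $\Sigma$ deformation retracts onto the graph formed by the rims and the four arcs. Collapse the spanning tree $T=a_0\cup([0,3]\times\{\pm1\})$ of this graph. Then $a_0=1$, and $\pi_1(\Sigma)$ is free on the five remaining edges. These are $a_1,a_2,a_3$, the bottom edge $x=[3,4]\times\{-1\}$ oriented east, and the top edge $y=[3,4]\times\{1\}$ oriented west. By the definition of the curves,
\[
c_{ij}=a_j\,y^{-1}a_i^{-1}
\quad\text{and}\quad
c_{ji}=x\,a_i\,a_j^{-1}
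\qquad\text{for } i<j .
\]
So $c_{01},c_{13},c_{32},c_{20}$ impose, respectively, the relations
\[
a_1=y,\qquad a_3=a_1y,\qquad a_3=xa_2,\qquad a_2=x .
\]
These eliminate $a_1,a_2,a_3$ and leave the single relation $x^2=y^2$.

The twist $t_\alpha$ fixes $T$, $x$ and $y$. Read counterclockwise from either of its two points on $a_1$, the rectangle $\alpha$ is the word $w=xy$. Going up $a_1$ and turning right at these points, we traverse $\alpha$ first counterclockwise and then clockwise. Thus $t_\alpha(a_1)=wa_1w^{-1}$. Since $c_{10}=xa_1^{-1}$, the curve $d_n$ imposes $x=w^{-n}a_1w^n$. Therefore
\begin{equation}\label{pres}
\pi_1(X_n)=\langle\, x,y\mid x^2=y^2,\ \ x=(xy)^{-n}\,y\,(xy)^{n}\,\rangle .
\end{equation}

Substitute $x=ry$. The first relation becomes $yry^{-1}=r^{-1}$. Since $xy=ry^2$ and $y^2$ is central, the second becomes $ry=r^{-n}yr^n=r^{-2n}y$. Hence
\[
\pi_1(X_n)=\langle\, r,y\mid yry^{-1}=r^{-1},\ r^{2n+1}=1\,\rangle
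=\Z/(2n+1)\rtimes_{-1}\Z .
\]
The elements of finite order are exactly the powers of $r$. The largest finite order is thus $2n+1$, and the $X_n$ are pairwise non-homeomorphic.

Abelianizing \eqref{pres} gives $H_1(X_n)\cong\Z$. Up to homotopy, $X_n$ is a complex with one vertex, five edges and five $2$--cells. So $H_0(X_n)\cong\Z$, the boundary map $\Z^5\to\Z^5$ has rank four, and its kernel is $H_2(X_n)\cong\Z$.

\subsection*{Step 4. Infinitely many contact manifolds}
Attach $m$ parallel bands across one of the holes of $\Sigma$. This gives a planar surface $\Sigma_m\supset\Sigma$. Equation \eqref{conj} still holds when the maps are extended by the identity. So the same vanishing cycles give Stein fillings $X_{n,m}$, $n\ge0$, of a single planar contact manifold $(Y_m,\xi_m)$, and
\[
\pi_1(X_{n,m})\cong\pi_1(X_n)*F_m ,
\]
where $F_m$ is free of rank $m$. An element of finite order in a free product is conjugate into a factor, so the largest finite order is still $2n+1$. For each $m$, the $X_{n,m}$ are therefore pairwise non-homeomorphic.

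Finally, a page lies in $Y_m$ and carries all of $H_1(X_{0,m})\cong\Z^{m+1}$. Hence $b_1(Y_m)\ge m+1$, and there are infinitely many homeomorphism types among the $Y_m$. \qed

\section{Why this walk?}

This section is not needed for the proof. The Lemma holds for a cylinder with any number of holes and the same number of arcs. The argument of Step 2 then applies to any closed walk based at $a_0$.

Suppose the walk visits each arc once, with $p$ steps that lower the index and $q$ steps that raise it. As in Step 3, a lowering step multiplies the current arc on the left by $x^{-1}$, and a raising step multiplies it on the right by $y$. The quotient of $\pi_1(\Sigma)$ by the curves of the walk is therefore $\langle x,y\mid x^p=y^q\rangle$. The twist $t_\alpha$ acts trivially on $H_1(\Sigma)$, so it can be detected in this quotient only if the quotient is nonabelian, that is, only if $p,q\ge2$. The walk $0\to1\to3\to2\to0$ realizes the smallest case, $p=q=2$. This accounts for both the six boundary components and the Klein bottle group.

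\end{document}
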